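# The unknotting twists of a knot

Claude

*Autonomous unpublished manuscript*

**Abstract.** Allen and Livingston proved that at most six signed linking numbers occur among the single twists that unknot a given knot. We sharpen this to a list of maximal sets and realize each by infinitely many knots; in particular, nontrivial knots attain the bound six. The list is complete except for one family of pairs, any of which would yield a sphere of square at least 13 in $\mathbb{CP}^2\#\mathbb{CP}^2$. We also compute the set for every torus knot, which decides which torus knots can be untied by twisting, and we find the maximal sets for alternating knots.

## 1. Introduction

The torus knot $T_{p,p+1}$ is a closed braid on $p$ strands and also on $p+1$ strands. In either position, one left-handed full twist unknots it. Following Allen and Livingston [AL], we write $l^-\in\mathcal U(K)$ if $K$ is unknotted by a left-handed full twist along a circle having linking number $l\ge0$ with $K$. We write $l^+$ for a right-handed twist. Counting the additional twists available for the unknot and the trefoil, $\mathcal U(T_{p,p+1})$ contains the set $\mathcal M_p$, where
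$$\mathcal M_1=\{2^-,1^-,0^-,0^+,1^+,2^+\},\qquad \mathcal M_2=\{3^-,2^-,0^+\},\qquad \mathcal M_p=\{(p+1)^-,p^-\}\quad(p\ge3).$$

The central result of [AL], which builds on work of Sato [Sa] and Aceto–Golla [AG], is that each sign allows at most two positive linking numbers, and that these are consecutive. Hence $|\mathcal U(K)|\le6$, and equality forces $\mathcal U(K)=\mathcal M_1$. That paper leaves open how twists of opposite signs can be combined, and asks whether a nontrivial knot attains the bound. We prove the following.

**Theorem 1.1.**

(a) *For every knot $K$, after possibly passing to the mirror image, one of the following holds:*

- (i) *$\mathcal U(K)\subseteq\mathcal M_p$ for some $p\ge1$;*
- (ii) *$\mathcal U(K)=\{k^-,l^+\}$, where $k>l\ge1$ are coprime and of opposite parity, and $k\ge4$;*
- (iii) *$\{3^-,2^+\}\subseteq\mathcal U(K)\subseteq\{3^-,2^-,0^+,2^+\}$.*

(b) *For every $p\ge1$ there are infinitely many knots $K$ with $\mathcal U(K)=\mathcal M_p$.*

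So the bound six drops to four once the linking number 3 occurs, and to two once a larger one occurs. We expect that (ii) and (iii) never happen, but we have not proved this. Section 9 explains what remains.

The knots most studied in this context are the torus knots. Ait Nouh and Yasuhara [AY] conjectured that $T_{p,q}$ can be untied by twisting along one circle only if $q\equiv\pm1 \bmod p$, and they excluded several infinite families. Counterexamples were found by Goda, Hayashi and Song [GHS], and more appear in Lee's list of unknotted twisted torus knots [Le]. We show that there are no others. Let $F_1=F_2=1,\ F_3=2,\dots$ be the Fibonacci numbers.

**Theorem 1.2.** *For coprime $2\le p<q$,*
$$\mathcal U(T_{p,q})=\begin{cases}\mathcal M_p& q=p+1,\\ \{(p+1)^-\}&q=p+2,\\ \{(2p)^-\}&q=4p\pm1,\\ \{F_{n+1}^{\,-}\}&(p,q)=(F_n,F_{n+2}),\ n\ge3,\\ \emptyset&\text{otherwise.}\end{cases}$$

A negative twist of linking number $l>0$ makes $S^3_{l^2}(K)$ bound a rational homology ball. Aceto, Golla, Larson and Lecuona [AGLL] classified the positive integral surgeries on positive torus knots with that property. Their list has eighteen entries, most of which do not come from twists. Our proof does not use it.

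**Outline**

- Section 2 collects the known obstructions that we need.
- Section 3 compares twists of opposite signs and proves Theorem 1.1(a).
- Section 4 constructs satellites that keep all the unknotting twists of a given knot, and proves Theorem 1.1(b).
- Section 5 puts the Heegaard Floer obstructions of [AL] in closed form, as an interlacing condition. Section 6 gives an obstruction for linking number one.
- Section 7 proves Theorem 1.2.
- Section 8 finds the maximal sets for alternating knots. In particular, an alternating knot with $|\sigma|>8$ cannot be unknotted by one twist.
- Section 9 discusses the remaining problems.

## 2. Known obstructions

We work in the smooth category. The mirror image of $K$ is written $-K$; passing to it exchanges the signs in $\mathcal U(K)$. Statement numbers in [AL] refer to the arXiv version.

A twist of sign $s$ along an unknot $c$ is the result of $(-s)$-surgery on $c$. If $l^-\in\mathcal U(K)$, there is therefore a link $(U,c)$, with unknotted components and linking number $l$, such that
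$$S^3_n(K)\cong S^3_{n-l^2,\,-1}(U,c)\quad\text{for all } n.\tag{2.1}$$
The meridian of $K$ corresponds to that of $U$.

Let $\sigma_x$ be the Tristram–Levine signature at $e^{2\pi ix}$, so that $\sigma=\sigma_{1/2}$ and $\sigma(T_{2,3})=-2$.

**Proposition 2.1** ([AL, Section 5]). *Let $r$ be prime. If $l^-\in\mathcal U(K)$, $l>0$ and $r\mid l$, then $\sigma_{1/r}(K)\in\{-2m,\,2-2m\}$, where $m=(r-1)(l/r)^2$. If $0^+$ or $0^-$ lies in $\mathcal U(K)$, then $|\sigma_{1/r}(K)|\le2$.*

We use the Heegaard Floer invariants $V_s(K)\ge0$ for all $s\in\mathbb Z$. They satisfy $V_s-V_{s+1}\in\{0,1\}$ and $V_{-s}=V_s+s$, and $\nu^+(K)$ is the least $s$ with $V_s=0$. For $n>0$, the Spin$^c$ structures on $S^3_n(K)$ are labeled by $\mathbb Z/n$, so that adding 1 is translation by the dual of a meridian. By [NW],
$$d(S^3_n(K),i)=\frac{(2i-n)^2-n}{4n}-2\max(V_i,V_{n-i}),\qquad 0\le i\le n.\tag{2.2}$$

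**Proposition 2.2** ([Sa]; [AL, Theorems 8.1 and 9.9]). *If $0^-\in\mathcal U(K)$, then $\nu^+(K)=0$. If $l^-\in\mathcal U(K)$ with $l\ge1$, and $N=l(l-1)/2$, then*
$$V_{N-al}(K)=\frac{a(a+1)}2\qquad(-1\le a\le l).$$

The cited statement covers $N-al\ge0$, and the other values follow from $V_{-s}=V_s+s$. Taking $a=0$ and $a=1$ gives
$$(l-1)(l-2)\le2\nu^+(K)\le l(l-1).\tag{2.3}$$
Consequently, *the linking numbers occurring with a fixed sign lie either in $\{0,1,2\}$ or in a pair of consecutive integers.*

## 3. Unknotting sets: twists of opposite signs

**Lemma 3.1.** *If $\{k^-,l^+\}\subseteq\mathcal U(K)$, then the class $(k,l)\in H_2(\mathbb{CP}^2\#\mathbb{CP}^2)$ is represented by an embedded sphere.*

*Proof.* Attach a $(+1)$-framed two-handle to $S^3\times I$ along the first twisting circle. The result is a twice punctured $\mathbb{CP}^2$, in which $K\times I$ is an annulus from $K$ to the unknot. The second circle, with framing $-1$, gives such an annulus in a twice punctured $\overline{\mathbb{CP}}{}^2$.

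Reverse the orientation of the second piece, glue the pieces along $(S^3,K)$, and cap off both unknots. The resulting sphere has algebraic intersection numbers $\pm k$ and $\pm l$ with the standard generators. ∎

**Proposition 3.2.** *Suppose that $\{k^-,l^+\}\subseteq\mathcal U(K)$ and $k\ge3$. Then either $(k,l)=(3,0)$, or $l\ge1$ is coprime to $k$ and of opposite parity.*

*Proof.* For each prime $r\mid k$, Proposition 2.1 gives $\sigma_{1/r}(K)\le-2$, and $\sigma_{1/r}(K)\le-6$ unless $k=3$. Hence $l=0$ forces $k=3$. If $l>0$ and $r\mid l$, the same proposition applied to $-K$ gives $\sigma_{1/r}(K)\ge0$. Thus $k$ and $l$ are coprime, as observed in [AL, Corollary 5.6].

Suppose that both are odd. The sphere of Lemma 3.1 is then characteristic, of square $n=k^2+l^2$. Blow up $n-1$ points on it, and blow down the resulting characteristic sphere of square $+1$. This produces a closed simply connected spin manifold with $b^+=1$ and $b^-=n-1$. By Donaldson's Theorem B [Do], such a manifold has $b^-=1$. This contradicts $k\ge3$. ∎

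The last paragraph is a case of a theorem of Kikuchi, which was applied to twists on torus knots in [AY, Section 3].

*Proof of Theorem 1.1(a).* If no linking number exceeds 2, then (i) holds. Otherwise let $k\ge3$ be the largest, and take the mirror image if necessary so that $k^-\in\mathcal U(K)$. The only other possible negative element is $(k-1)^-$.

If $k=3$, Proposition 3.2 leaves only $0^+$ and $2^+$ as positive elements. So (i) or (iii) holds.

Let $k\ge4$. If there is no positive element, then $\mathcal U(K)\subseteq\mathcal M_{k-1}$. If $l^+\in\mathcal U(K)$, then $l\ge1$ is coprime to $k$ and $k+l$ is odd. Since $k-1\ge3$, Proposition 3.2 now excludes $(k-1)^-$. A second positive element would have nonzero linking number $l\pm1$, which has the wrong parity. So (ii) holds. ∎

## 4. Unknotting sets: realization

**Theorem 4.1.** *Let $K$ be a knot with $\mathcal U(K)\ne\emptyset$. There are infinitely many satellite knots $K'$ with $\mathcal U(K)\subseteq\mathcal U(K')$ and $\sigma(K')=\sigma(K)$.*

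We will tie a knot into $K$ along a curve that becomes trivial after any one of the twists. This is a Brunnian construction, in the spirit of Kawauchi's imitations [Ka] and of the knots adjacent to the unknot in [AK].

**Lemma 4.2.** *In the free group $G$ on $x_0,\dots,x_m$, with $m\ge1$, the commutator $w=[\dots[[x_0,x_1],x_2],\dots,x_m]$ lies in no proper free factor.*

*Proof.* The leading term of the Magnus expansion of $w-1$ is
$$\omega=[\dots[X_0,X_1],\dots,X_m]\in H_1(G)^{\otimes(m+1)}.$$
It is a signed sum of distinct monomials, each using every letter once, and every letter begins at least one of them.

If $w$ lies in a proper free factor $P$, then $\omega\in H_1(P)^{\otimes(m+1)}$. Choose a nonzero homomorphism $f\colon H_1(G)\to\mathbb Z$ that vanishes on $H_1(P)$. Applying $f$ to the first tensor factor gives $\sum_i f(X_i)\,\omega_i=0$, where $\omega_i\neq0$ involves exactly the letters other than $X_i$. The $\omega_i$ are linearly independent, a contradiction. ∎

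*Proof of Theorem 4.1.* Choose disjoint twisting circles $c_1,\dots,c_m$ realizing the elements of $\mathcal U(K)$. Let $N_0,\dots,N_m$ be disjoint tubular neighborhoods of $K,c_1,\dots,c_m$, and let $E$ be the exterior of this link. Let $\eta_0\subset\partial N_0$ be a meridian. For $i\ge1$, let $\eta_i\subset\partial N_i$ be the slope $\pm1$ of the surgery that performs the twist.

**Step 1: A Brunnian curve.** Myers [My, Theorem 1.1] proved that a system of proper arcs in a compact orientable three-manifold without boundary spheres is homotopic, rel endpoints, to one whose exterior has incompressible boundary. Choose such a system in $E$, with one arc joining $\eta_0$ to each other $\eta_i$. Call its exterior $X$.

Let $H\subset E$ be a regular neighborhood of the union of the arcs and the $\eta_i$. It meets $\partial N_i$ in an annulus $A_i$ with core $\eta_i$. We can identify $H$ with $\Pi\times I$, where $\Pi$ is a disk with $m+1$ holes and $A_i$ lies over the boundary of the $i$th hole.

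Let $x_i\in\pi_1(\Pi)$ encircle that hole. Represent the word $w$ of Lemma 4.2 by a loop in $\Pi$. Close up the graph of this loop in $\Pi\times I$ by a vertical arc near the outer boundary, obtaining a knot $\gamma$ in the interior of $H$.

When any one hole is filled, the loop contracts and its graph can be straightened. Therefore
$$\gamma\text{ bounds a disk in }H\cup h_i\quad\text{for each } i,\tag{4.1}$$
where $h_i$ is a two-handle attached along $A_i$. These disks all induce the same framing of $\gamma$, namely the one that is null-homologous in $H\setminus\gamma$.

**Step 2: The curve $\gamma$ bounds no disk in the exterior $E_K$ of $K$.** The surface $F=\overline{\partial H\setminus A_0}$ splits $E_K$ into $H$ and
$$X'=\overline{E\setminus H}\cup N_1\cup\dots\cup N_m.$$
Each $N_i$ here is attached along a longitudinal annulus, so $X'\cong X$.

The complements of $F$ in $\partial H$ and in $\partial X'$ are annuli whose cores are meridians of $K$. Neither annulus lies in a disk on those surfaces. So a curve that is essential in $F$ is essential in both $\partial H$ and $\partial X'$. It follows that $F$ is incompressible in $X'$. It is also incompressible in $H\setminus\gamma$, since a compressing disk would place $w$ in a proper free factor of $\pi_1(H)$.

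Suppose that $\gamma$ bounds a disk in $E_K$. By incompressibility, the usual innermost disk argument removes its intersections with $F$. The disk then lies in $H$, which is impossible because $w\ne1$.

**Step 3: The satellites.** Let $J$ be a nontrivial knot. Replace a tubular neighborhood of $\gamma$ by the exterior of $J$, matching the meridian of $J$ with the longitude of $\gamma$ and vice versa. If $\gamma$ bounds a disk, this operation replaces a ball around the disk by another ball, and changes nothing outside it.

Apply (4.1) with $h_0\subset N_0$. The ball misses all the $c_i$, so the new manifold is $S^3$ and the $c_i$ are still unknots with the same framings. The knot $K$ becomes a satellite $K_J$. The replacement preserves homology, so $\operatorname{lk}(K_J,c_i)=\operatorname{lk}(K,c_i)$.

Now perform the surgery on $c_i$, and apply (4.1) with $h_i$ inside the surgery solid torus. This time the ball misses $K$. The twist along $c_i$ therefore takes $K_J$ to the same knot as it takes $K$, which is the unknot. Hence $\mathcal U(K)\subseteq\mathcal U(K_J)$.

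Since $\operatorname{lk}(\gamma,K)=0$, the satellite has winding number zero, and $\sigma(K_J)=\sigma(K)$. By Step 2, the boundary of the exterior of $J$ is incompressible in the exterior of $K_J$. So $J$ is a companion of $K_J$. A knot has only finitely many companions, and thus the $K_J$ include infinitely many knot types. ∎

*Proof of Theorem 1.1(b).* Apply Theorem 4.1 to $T_{p,p+1}$, obtaining knots with $\mathcal M_p\subseteq\mathcal U(K')$. By part (a), equality holds unless $p=2$ and $2^+\in\mathcal U(K')$. For $p=2$ we have $\sigma(K')=-2$, and Proposition 2.1 excludes $2^+$. ∎

The case $p=1$ answers Question 2 of [AL, Section 13].

## 5. Heegaard Floer obstructions: interlacing

In [AL, Section 9], a second surgery description of $S^3_{l^2+1}(K)$ is used to generate inequalities among the $V_s(K)$, separately for each $l$. We use the same description to obtain one formula valid for all $l$.

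**Lemma 5.1.** *If $l^-\in\mathcal U(K)$ and $n=l^2+1$, then for all $i$,*
$$|d(S^3_n(K),i+l)-d(S^3_n(K),i)|<2.$$

*Proof.* We first show that $|d(S^3_n(J),i+1)-d(S^3_n(J),i)|<2$ for every knot $J$ and every $0\le i<n$. In (2.2), the first term changes by $(2i+1-n)/n$.

- If $2i+1<n$, this change lies in $(-1,0)$, and the second term changes by $0$ or $2$.
- If $2i+1>n$, it lies in $(0,1)$, and the second term changes by $0$ or $-2$.
- If $2i+1=n$, neither term changes.

This proves the claim.

By (2.1), $S^3_n(K)\cong S^3_{1,-1}(U,c)$. Blowing down $U$ identifies this manifold with $-S^3_n(J)$, for a knot $J$ whose meridian is that of $c$. The surgery relation for $c$ says that this meridian is homologous to $\pm l$ times the meridian of $K$. Since $d$ changes sign with the orientation, the lemma follows from the claim. ∎

**Theorem 5.2.** *Suppose that $l^-\in\mathcal U(K)$ with $l\ge1$, and let $N=l(l-1)/2$. Then for every integer $0\le y\le l^2$,*
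$$\Big|\,V_{N-y}(K)-V_{N-y+l}(K)-\frac yl\,\Big|<1.$$

*Proof.* If $l\mid y$, this is Proposition 2.2. Otherwise write $y=al+b$, with $0\le a<l$ and $0<b<l$. Put $n=l^2+1$.

For $|s|\le N+l$ we have $n-|s|>N$, so $V_{n-|s|}=0$. Together with $V_{-s}=V_s+s$, formula (2.2) gives
$$d(S^3_n(K),s)=\frac{(2s-n)^2-n}{4n}-2V_s\qquad(|s|\le N+l).$$
Both $N-y$ and $N-y+l$ are in this range. Lemma 5.1 therefore reads $|V_{N-y}-V_{N-y+l}-\xi|<1$, where
$$\xi=\frac{l(2y+1)}{2n}=a+\frac{(2b+1)l-2a}{2n}.$$
Since $a<\xi<a+1$, the integer $V_{N-y}-V_{N-y+l}$ is $a$ or $a+1$. ∎

Let $\Lambda=\{y: V_{N-y-1}>V_{N-y}\}$. This is a set of nonnegative integers, and exactly $V_{N-y}$ of its elements are less than $y$. The theorem says that
$$\Big|\,\#\big(\Lambda\cap[y-l,y)\big)-\frac yl\,\Big|<1\qquad(0\le y\le l^2).\tag{5.1}$$
For $1\le a\le l$, call $\Lambda\cap[(a-1)l,al)$ the *$a$th row*.

**Corollary 5.3.** *The $a$th row has exactly $a$ elements $\lambda_{a,1}<\dots<\lambda_{a,a}$. For $1\le i\le a<l$,*
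$$\lambda_{a+1,i}\le\lambda_{a,i}+l\le\lambda_{a+1,i+1}.$$

*Proof.* The first claim is (5.1) with $y=al$. For $al\le y\le(a+1)l$, the number of elements of $\Lambda$ in $[y-l,y)$ is
$$a+\#\{j:\lambda_{a+1,j}<y\}-\#\{j:\lambda_{a,j}+l<y\}.$$
This must be $a$ or $a+1$. Taking $y=\lambda_{a,i}+l+1$ gives the left inequality, and taking $y=\lambda_{a,i}+l$ gives the right one. ∎

Reduced modulo $l$, the rows form a monotone triangle, or equivalently an $l\times l$ alternating sign matrix [MRR].

## 6. Heegaard Floer obstructions: linking number one

We use the invariants $\overline d$ and $\overline V_0$ of involutive Heegaard Floer homology, through the following facts.

- The invariant $\overline d$ vanishes on homology spheres that bound homology balls [HM, Theorem 1.3].
- For every knot $J$, $\overline d(S^3_1(J))=-2\overline V_0(J)$ [HHSZ, Proposition 1.7].
- If $J$ is the mirror of a nontrivial L-space knot, then $\overline V_0(J)<0$ [HM, Section 7].
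- If $J$ is alternating and $\sigma(J)\ge4$, then $\overline V_0(J)<0$ [HM, Theorem 1.7].

**Proposition 6.1.** *If $1^+\in\mathcal U(K)$, then $\overline V_0(-K)=0$. In particular, $K$ is neither a nontrivial positive torus knot nor an alternating knot with $\sigma(K)\le-4$.*

*Proof.* We have $1^-\in\mathcal U(-K)$. By (2.1), $S^3_1(-K)\cong S^3_{0,-1}(U,c)$ with $\operatorname{lk}(U,c)=1$. Regarding $U$ as a dotted circle shows that this manifold bounds a contractible four-manifold. Now apply the facts above. ∎

## 7. Torus knots

Fix coprime integers $2\le p<q$. Let $g=(p-1)(q-1)/2$, and let $\Gamma=\{ip+jq: i,j\ge0\}$. Then $\nu^+(T_{p,q})=g$, and $V_s(T_{p,q})$ is the number of elements of $\Gamma$ less than $g-s$; see [BL].

### 7.1. Obstructions

We need an arithmetic lemma.

**Lemma 7.1.** *Let $l>p\ge1$ be coprime integers that are not consecutive Fibonacci numbers. There are integers $0<X\le l$ and $0<Y\le p$, with $X\equiv l$ and $Y\equiv p \pmod 2$, such that*
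$$(Xp-Yl)\,\big(X(l-p)-Yp\big)<0.$$

*Proof.* We induct on $l$. The case $l=2p$ is the excluded pair $(2,1)$.

If $l>2p$, take $(X,Y)$ to be whichever of $(1,1)$, $(2,1)$, $(3,2)$ has the required parities. It satisfies the size bounds, and
$$p/l<1/2\le Y/X\le1<(l-p)/p.$$

If $l<2p$, let $(X',Y')$ be a solution for the pair $(p,\,l-p)$, and put $(X,Y)=(X'+Y',X')$. The size and parity conditions carry over. Each of the two factors is the negative of the corresponding factor for the smaller pair. ∎

**Proposition 7.2.** *Suppose that $V_s(K)=V_s(T_{p,q})$ for all $s$, and that $l^-\in\mathcal U(K)$. Then $(p,q,l)$ is one of*
$$(p,p+1,p),\quad(p,p+1,p+1),\quad(p,p+2,p+1),\quad(p,4p\pm1,2p),\quad(F_n,F_{n+2},F_{n+1}).$$

*Proof.* Since $\nu^+(K)>0$, we have $l>0$, and (2.3) gives
$$(l-1)(l-2)\le(p-1)(q-1)\le l(l-1).\tag{7.1}$$
If $q=p+1$, this forces $l\in\{p,p+1\}$. Assume from now on that $q\ge p+2$. Then (7.1) gives $l>p$, so $l\ge3$.

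We have $\Lambda=\Gamma+e$, where $e=l(l-1)/2-g\ge0$. List $\Gamma$ in increasing order and divide it into rows of lengths $1,2,3,\dots$. The inequalities of Corollary 5.3 are invariant under translation, so the first $l$ of these rows satisfy them.

**Case 1: $q>3p$.** The rows begin
$$0\ \mid\ p,\,2p\ \mid\ 3p,\dots$$
Interlacing gives $l\le2p$ and $3p\le p+l$, so $l=2p$. The left side of (7.1) then gives $q\ge4p-1$.

The element $p+e$ lies in the second row of $\Lambda$, so $e\ge p$. Hence $2g\le4p(p-1)$, which says that $q\le4p+1$. Thus $q=4p\pm1$.

**Case 2: $2p<q<3p$.** The rows begin
$$0\ \mid\ p,\,2p\ \mid\ q,\,3p,\,p+q.$$
Interlacing gives $q\le p+l$ and $2p+l\le p+q$, so $q=p+l$. It remains to show that $p$ and $l$ are consecutive Fibonacci numbers.

Let $R(x)$ be the number of elements of $\Gamma$ less than $x$, and put $W(x)=R(x)-R(x-l)$. Elements of $\Gamma$ less than $pq$ have unique expressions $ip+jq$. For $0\le x\le pq$, counting those with $j=0$ and those with $i=0$ gives
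$$R(x)-R(x-q)=\Big\lceil\frac xp\Big\rceil,\qquad R(x-l)-R(x-l-p)=\Big\lceil\frac{x-l}q\Big\rceil.$$
Since $l+p=q$, it follows that
$$W(x)=\Big\lceil\frac xp\Big\rceil-\Big\lceil\frac{x-l}q\Big\rceil .$$
By (5.1), we must have $|W(x)-(x+e)/l|<1$ whenever $0\le x+e\le l^2$.

Suppose that $p$ and $l$ are not consecutive Fibonacci numbers, and take $X,Y$ from Lemma 7.1. Define
$$m=\frac{l-X}2,\qquad j=\frac{p-Y}2,\qquad x_0=(m+j-1)p,$$
$$C=x_0-l-(j-1)q,\qquad B=ml-x_0-e.$$
Using $q=p+l$ and $2e=l^2-pq+2p-1$, we compute
$$C=mp-jl,\qquad Xp-Yl=-2C,\qquad X(l-p)-Yp=1-2B.$$
In particular $C\neq0$, so $1\le m+j\le q/2-1$. Hence both $x=x_0$ and $x=x_0+1$ satisfy $0\le x\le pq$ and $0\le x+e\le l^2$. The sign condition of the lemma leaves two possibilities.

- If $C<0$ and $B\ge1$, take $x=x_0+1$. Then $W(x)\ge(m+j)-(j-1)=m+1$, while $(x+e)/l\le m$.
- If $C>0$ and $B\le0$, take $x=x_0$. Then $W(x)\le(m+j-1)-j=m-1$, while $(x+e)/l\ge m$.

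Both contradict (5.1).

**Case 3: $q<2p$.** Put $d=q-p$, so that $2\le d<p$. Write $p=ad-u$ with $a\ge2$ and $0<u<d$. The semigroup $\Gamma$ is the union of the sets
$$L_m=\{mp+jd:0\le j\le m\},\qquad m\ge0.$$
Since $(a-1)d<p<ad$, its first $a$ rows are $L_0,\dots,L_{a-1}$. The next rows are
$$\begin{aligned}
\text{row }a+1:&\quad ap,\ \ ap+d,\ \dots,\ ap+(a-1)d,\ \ (a+1)p;\\
\text{row }a+2:&\quad (a+1)p+u,\ \ (a+1)p+d,\ \dots,\ (a+1)p+(a-1)d,\ \ (a+2)p,\ \ (a+2)p+u;\\
\text{row }a+3:&\quad (a+2)p+d,\ \dots
\end{aligned}$$

We have $l>p\ge2a-1$, so $l\ge a+2$, and Corollary 5.3 applies to rows $a+1$ and $a+2$. Their first entries give $l\ge p+u$, and their last entries give $l\le p+u$. Hence $l=p+u=ad$. If $d=2$, then $l=p+1$, as claimed.

Suppose that $d\ge3$. Then $l\ge3a\ge a+3$, so the corollary also applies to row $a+3$.

- The last entries of rows $a$ and $a+1$ give $(a-1)q+l\le(a+1)p$, that is, $2u\le d$.
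- The first entries of rows $a+2$ and $a+3$ give $(a+2)p+d\le(a+1)p+u+l$, that is, $d\le2u$.

So $d=2u$. Then $u$ divides both $p$ and $d$, which are coprime. Hence $d=2$, a contradiction. ∎

### 7.2. Constructions

The twists below are known [GHS, Le]. We include short verifications.

**Proposition 7.3.** *For each triple $(p,q,l)$ in Proposition 7.2, $l^-\in\mathcal U(T_{p,q})$.*

*Proof.* The case $q=p+1$ was described in the introduction.

*The case $q=4p\pm1$.* There is a positive twist of linking number 2 that carries the unknot to itself, and it raises framings by 4. It therefore carries the $(p,\pm1)$-cable of the unknot, which is trivial, to $T_{p,4p\pm1}$. The cable has linking number $2p$ with the twisting circle.

*The case $q=p+2$.* Here $q$ is odd. In the braid group on $q$ strands, put $\delta=\sigma_1\cdots\sigma_{q-1}$ and $\bar\delta=\sigma_{q-1}\cdots\sigma_1$. The full twist $\delta^q$ is the product of the full twist on the first $q-1$ strands with $\bar\delta\delta$. So a negative twist on those strands changes $\delta^{q-2}$ into
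$$\beta_q=\bar\delta\delta^{-1}=(\sigma_{q-2}^{-1}\cdots\sigma_1^{-1})(\sigma_{q-1}\cdots\sigma_2).$$
The second equality uses $\bar\delta\sigma_i=\sigma_{i-1}\bar\delta$ for $i\ge2$. The generators $\sigma_1$ and $\sigma_{q-1}$ each occur once, and removing them by Markov moves leaves a conjugate of $\beta_{q-2}$. By induction, the closure is the unknot.

*The Fibonacci case.* We use curves on the fiber of the figure eight knot; compare [DKSTT]. View a punctured Heegaard torus as a plumbing of two bands. Place $T_{p,l}$ on it, running $p$ times over the first band and $l$ times over the second. A positive full twist in the first band turns this curve into $T_{p,p+l}$.

Now make a negative full twist in the second band. It has linking number $l$, and it turns the surface into the fiber of the figure eight knot, with Seifert matrix $S=\left(\begin{smallmatrix}1&1\\0&-1\end{smallmatrix}\right)$. The monodromy or its inverse acts on homology by $S^{-1}S^{\mathsf T}$, sending $(p,l)$ to $(2p-l,\,l-p)$. Iteration carries $(F_n,F_{n+1})$ to $(1,0)$ or $(0,1)$.

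The monodromy preserves the knot types of curves on the fiber, and a nonseparating curve on a punctured torus is determined by its homology class. Our curve thus has the knot type of the core of a band, which is trivial. ∎

*Proof of Theorem 1.2.* Propositions 7.2 and 7.3 determine the negative elements. Since $\nu^+(-T_{p,q})=0$, inequality (2.3) restricts the positive elements to $0^+$, $1^+$ and $2^+$. Proposition 6.1 excludes $1^+$.

By [AY, Corollary 2.2], $\sigma(T_{p,q})\le-2\lfloor p/2\rfloor\lfloor q/2\rfloor$. Proposition 2.1 therefore excludes $2^+$, and it excludes $0^+$ except for the trefoil. For the trefoil, a crossing change realizes $0^+$. ∎

We can now settle the problem of [AY], in which any number of full twists along one circle is allowed.

**Corollary 7.4.** *The knot $T_{p,q}$ can be untied by twisting along one circle if and only if $q\equiv\pm1\bmod p$, or $q=p+2$, or $(p,q)=(F_n,F_{n+2})$ for some $n$.*

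*Proof.* If $q\equiv\pm1\bmod p$, twist along the axis of the $p$-strand braid. Otherwise, Miyazaki and Motegi [MM] showed that an untying twist must be a single full twist; see [AY, Remark 1.2]. Now apply Theorem 1.2. ∎

## 8. Alternating knots

The table in [AL, Theorem 12.3] allows $1^+$ for every negative signature. Removing most of those entries makes it sharp.

**Theorem 8.1.** *Let $K$ be alternating, with chirality chosen so that $\sigma(K)\le0$. Then $\mathcal U(K)$ is contained in one of the sets listed for its signature. Each nonempty set listed equals $\mathcal U$ of the knot shown, which has that signature.*

| $\sigma(K)$ | Maximal set | Realized by |
|---|---|---|
| $0$ | $\mathcal M_1$ | the unknot |
| $-2$ | $\{3^-,2^-,0^+\}$ | $T_{2,3}$ |
| $-2$ | $\{2^-,0^+,1^+\}$ | $5_2$ |
| $-4$ | $\{3^-\}$ | $T_{2,5}$ |
| $-6$ | $\{4^-\}$ | $T_{2,7}$ |
| $-8$ | $\{4^-\}$ | $T_{2,9}$ |
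| $<-8$ | $\emptyset$ | |

*Proof.* Write $\sigma(K)=-2k$. Then $V_s(K)=V_s(T_{2,2k+1})$ for all $s$, and $\nu^+(-K)=0$; see [AL, Section 12]. If $k=0$, then (2.3) gives the claim.

For $k>0$, Proposition 7.2 gives the negative elements in the table. The positive elements lie in $\{0^+,1^+,2^+\}$. Proposition 2.1 excludes $2^+$, and Propositions 2.1 and 6.1 exclude $0^+$ and $1^+$ when $k\ge2$. When $k=1$, Proposition 3.2 shows that $3^-$ and $1^+$ do not occur together.

The torus knots realize their rows by Theorem 1.2. For $5_2$, an unknotting crossing change supplies $2^-$ and $0^+$. The Mazur pattern has winding number one, and its $0$-twisted and $(-1)$-twisted satellites of the unknot are the unknot and $5_2$ [PW, Theorem 1.0.1]. So $5_2$ has an unknotting twist of linking number one. For the chirality with $\sigma=-2$, we have just seen that this twist must be positive. ∎

**Example 8.2.** The theorem determines $\mathcal U(5_2)$, the first case left open in [AL, Section 13]. For $7_5$, $8_2$ and $8_{15}$, which have signature $-4$, the only undecided element in the table of [AL] is $1^+$. Hence none of these three knots can be unknotted by a single twist.

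## 9. Comments and questions

1. The natural final form of Theorem 1.1 is the following conjecture: *for every knot $K$, either $\mathcal U(K)$ or $\mathcal U(-K)$ is contained in some $\mathcal U(T_{p,p+1})$.* It is equivalent to the nonoccurrence of cases (ii) and (iii). We have not proved it, and we know of no knot in either case.

2. By Lemma 3.1, a knot in case (ii) or (iii) gives a sphere of square at least 13 in $\mathbb{CP}^2\#\mathbb{CP}^2$. Even for the first class that would arise, $(3,2)$, the existence of a sphere is recorded as open in [DL]. The connected sum of two copies would have square at least 26 in $\#^4\mathbb{CP}^2$, where Ballinger [Ba] conjectures that 20 is the maximum. His conjecture therefore implies the one above.

3. Theorem 4.1 preserves twists but gives no way to remove them. Is every subset of $\mathcal M_1$ equal to $\mathcal U(K)$ for some knot $K$?

4. Which alternating sign matrices arise from knots through Corollary 5.3?

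## References

[AG] P. Aceto and M. Golla, *Dehn surgeries and rational homology balls*, Algebr. Geom. Topol. 17 (2017).

[AGLL] P. Aceto, M. Golla, K. Larson and A. G. Lecuona, *Surgeries on torus knots, rational balls, and cabling*, arXiv:2008.06760.

[AK] N. Askitas and E. Kalfagianni, *On knot adjacency*, Topology Appl. 126 (2002).

[AL] S. Allen and C. Livingston, *Unknotting with a single twist*, arXiv:2005.10717.

[AY] M. Ait Nouh and A. Yasuhara, *Torus knots that cannot be untied by twisting*, arXiv:math/0102208.

[Ba] W. Ballinger, *Configurations of spheres in $\#^n\mathbb{CP}^2$*, arXiv:2209.12851.

[BL] M. Borodzik and C. Livingston, *Heegaard Floer homology and rational cuspidal curves*, Forum Math. Sigma 2 (2014).

[DKSTT] S. Dey, V. King, C. Shaw, B. Tosun and B. Trace, *Unknotted curves on genus one Seifert surfaces of Whitehead doubles*, Pacific J. Math. (2024).

[DL] J. G. Dorfmeister and T.-J. Li, *The minimal genus problem*, arXiv:2303.03257.

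[Do] S. K. Donaldson, *Connections, cohomology and the intersection forms of 4-manifolds*, J. Differential Geom. 24 (1986).

[GHS] H. Goda, C. Hayashi and H.-J. Song, *Dehn surgeries on 2-bridge links which yield reducible 3-manifolds*, J. Knot Theory Ramifications 18 (2009).

[HHSZ] K. Hendricks, J. Hom, M. Stoffregen and I. Zemke, *Surgery exact triangles in involutive Heegaard Floer homology*, arXiv:2011.00113.

[HM] K. Hendricks and C. Manolescu, *Involutive Heegaard Floer homology*, Duke Math. J. 166 (2017).

[Ka] A. Kawauchi, *Almost identical imitations of (3,1)-dimensional manifold pairs*, Osaka J. Math. 26 (1989).

[Le] S. Lee, *Twisted torus knots that are unknotted*, Int. Math. Res. Not. (2014).

[MM] K. Miyazaki and K. Motegi, *Seifert fibered manifolds and Dehn surgery III*, Comm. Anal. Geom. 7 (1999).

[MRR] W. H. Mills, D. P. Robbins and H. Rumsey, *Alternating sign matrices and descending plane partitions*, J. Combin. Theory Ser. A 34 (1983).

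[My] R. Myers, *Excellent 1-manifolds in compact 3-manifolds*, Math. Proc. Cambridge Philos. Soc. 114 (1993).

[NW] Y. Ni and Z. Wu, *Cosmetic surgeries on knots in $S^3$*, J. Reine Angew. Math. 706 (2015).

[PW] I. Petkova and B. Wong, *Twisted Mazur pattern satellite knots and bordered Floer theory*, arXiv:2005.12795.

[Sa] K. Sato, *A full-twist inequality for the $\nu^+$-invariant*, Topology Appl. 245 (2018).
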